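\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\conv}{\operatorname{conv}}

\title[Adjoints of Polygons and Signed Areas]{Adjoints of Polygons: Determinantal Representations and Signed Areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"user, Kummer and Pavlov proved that the adjoint of a convex polygon is the determinant of a definite symmetric tridiagonal matrix of linear forms whose leading minors are adjoints of subpolygons. We give a short, self-contained proof by linear algebra. The matrix is a Gram matrix of a signed area form on the space of affine dependencies among the vertices. This form is a sum of squares at each vertex and has an explicit kernel vector at each residual point, which identifies its determinant as the adjoint. Smooth and singular adjoint curves are treated alike, and the same form yields a representation for every triangulation of the polygon.
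\end{abstract}
\maketitle

\section{Introduction}

The \emph{adjoint} $\alpha_P$ of a convex $n$-gon $P$ is the form of degree $n-3$ that vanishes wherever the lines spanned by two non-adjacent edges meet. Wachspress \cite{Wac} introduced it as the denominator of his barycentric coordinates. In positive geometry \cite{ABL} it reappears as the numerator of the canonical form of $P$. For certain polytopes canonical forms compute scattering amplitudes, and this led the authors of \cite{ACDFH} to ask whether such numerators are determinants of structured matrices.

For polygons, general theory provides determinants without much structure. The adjoint is hyperbolic \cite{KPR+}, so by the Helton--Vinnikov theorem \cite{HV} it has a definite symmetric determinantal representation. Br\"user, Kummer and Pavlov \cite[Theorem 5.1]{BKP} showed far more: the matrix can be taken tridiagonal, with leading minors equal to the adjoints of a chain of subpolygons. Their theorem is the subject of this article.

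The proof in \cite{BKP}, which is the only earlier one that we know, goes through the geometry of the adjoint curve. Two computations in coordinates determine how this curve meets the adjoints of certain subpolygons. When the curve is smooth, B\'ezout's theorem and Max Noether's fundamental theorem turn this information into a three-term recurrence. Definiteness is deduced from the real topology of adjoint curves \cite{KPR+} and an interlacing criterion \cite{PV}. Singular curves are reached by a limit, using that a generic adjoint is smooth \cite{Tel}. The approach by contact curves has since been extended to regions bounded by lines and conics \cite{Bru}.

We need none of these steps. Regard the vertices $v_1,\dots,v_n$ as vectors in $\R^3$. Their linear dependencies form a space of dimension $n-3$, which is the degree of $\alpha_P$. On this space we consider the bilinear form
\[
B_x(z,w)=\sum_{i<j}z_iw_j\det(v_i,x,v_j),
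\]
which depends linearly on the point $x$. We check that it is positive definite on $P$ and degenerate wherever two non-adjacent edge lines meet. Its determinant is therefore the adjoint, by the very definition of the latter. Passing to a subpolygon amounts to restricting $B_x$ to a subspace, and the tridiagonal shape comes from a choice of basis.

The form itself has a history. The signed area of polygons with prescribed edge directions was studied as a quadratic form by Bavard and Ghys \cite{BG}, following Thurston. For fixed $x$, the form $B_x$ is, up to sign, a restriction of the form by which Thomas \cite{Tho} represents the Maslov index, applied to the lines spanned by the $v_i$ in the plane $\R^3/\R x$. The formal properties in Lemma \ref{lem:formal} are special cases of his, and we repeat their brief proofs. What we add is the observation that, on the dependencies among the vertices and as a function of $x$, the determinant of this form is the adjoint.

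The article is arranged as follows. Sections \ref{sec:adj} and \ref{sec:det} contain the definitions. In Section \ref{sec:main} we state and prove the theorem of Br\"user, Kummer and Pavlov (Theorem \ref{thm:main}), with definiteness on the whole closed polygon. The proof relies on no result from the papers cited above. Section \ref{sec:further} is not needed for it. There we describe the entries of the matrix, pass to arbitrary triangulations in Corollary \ref{cor:triang}, and work out an example. The results of \cite{BKP} in dimension three and higher are not considered here.

\section{Preliminaries on Adjoints}\label{sec:adj}

We identify $\R^2$ with the plane $x_0=1$ in $\R^3$, and thereby with the real points of an affine chart of $\pp^2$. For $a,b,c\in\R^3$ we abbreviate $[a,b,c]=\det(a,b,c)$. All polynomials are homogeneous in $x=(x_0,x_1,x_2)$. Setting $x_0=1$ gives the affine versions of our statements.

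Throughout, $P\subseteq\R^2$ is a convex polygon with $n\geq4$ vertices $v_1,\dots,v_n$, listed counterclockwise. No three of them are collinear, so any three form a basis of $\R^3$. A \emph{subpolygon} is the convex hull of some of the vertices. We write $L_i\subseteq\pp^2$ for the line through $v_{i-1}$ and $v_i$, where $v_0=v_n$.

\begin{Def}[Residual points and adjoints]\label{def:adj}
A \emph{residual point} of $P$ is the intersection point in $\pp^2$ of two lines $L_i$ and $L_j$ that belong to non-adjacent edges. The set of these points is denoted by $\cR(P)$. The \emph{adjoint} $\alpha_P$ is the non-zero form of degree $n-3$, unique up to a scalar, that vanishes on $\cR(P)$.
\end{Def}

Existence and uniqueness are classical, see \cite{Wac} and \cite[Theorem 1]{KR}. Existence will also come out of our construction, and for completeness we recall the standard argument for uniqueness.

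\begin{rem}\label{rem:unique}
A residual point lies outside $P$, and hence on at most two supporting lines of $P$. So each $L_i$ carries $n-3$ distinct residual points, none of which is a vertex. Given two forms of degree $n-3$ vanishing on $\cR(P)$, some non-trivial linear combination $h$ of them vanishes at $v_1$ as well. Then $h$ has $n-2$ zeros on $L_2$, so it vanishes on $L_2$ and in particular at $v_2$. Continuing around the polygon, we see that $h$ vanishes on all $n$ edge lines. Thus $h=0$.
\end{rem}

\section{Preliminaries on Determinantal Representations}\label{sec:det}

Since adjoints are defined up to a scalar, we allow a scalar in the next definition. It can be removed, see Remark \ref{rem:scaling}.

\begin{Def}[Determinantal representations]
A \emph{symmetric determinantal representation} of a form $f$ of degree $d$ is a symmetric $d\times d$ matrix $M(x)$ of real linear forms whose determinant is a non-zero scalar multiple of $f$. It is \emph{definite} if $M(a)$ is a definite matrix for some $a\in\R^3$, and \emph{tridiagonal} if $M_{km}=0$ whenever $|k-m|\geq2$.
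\end{Def}

Our matrices arise as follows. Let $B_x$ be a symmetric bilinear form on a real vector space of dimension $d$, depending linearly on $x\in\R^3$. Its \emph{Gram matrix} in a basis $z^{(1)},\dots,z^{(d)}$ has the linear forms $B_x(z^{(k)},z^{(m)})$ as entries. The determinant of this matrix is a form of degree $d$, possibly zero, and it vanishes at $x\in\R^3$ exactly when $B_x$ is degenerate.

\section{Tridiagonal Representations}\label{sec:main}

Our aim in this section is to prove the following statement.

\begin{thm}[{\cite[Theorem 5.1]{BKP}}]\label{thm:main}
For every convex polygon $P$ with vertices $v_1,\dots,v_n$, the adjoint $\alpha_P$ has a symmetric determinantal representation $M$ such that
\begin{enumerate}
\item $M$ is tridiagonal;
\item for $1\leq k\leq n-3$, the upper left $k\times k$ block of $M$ is a determinantal representation of the adjoint of $\conv(v_1,\dots,v_{k+3})$;
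\item $M(x)$ is positive definite for every $x\in P$.
\end{enumerate}
\end{thm}

For a triangle the adjoint is constant and the matrix is empty, so our assumption $n\geq4$ loses nothing.

\begin{Def}[Area form]
The space of \emph{dependencies} of $P$ is
\[
K(P)=\{z\in\R^n \mid z_1v_1+\dots+z_nv_n=0\}.
\]
It has dimension $n-3$. For $x\in\R^3$, the \emph{area form} on $K(P)$ is
\begin{equation}\label{eq:B}
B_x(z,w)=\sum_{i<j}z_iw_j\,[v_i,x,v_j].
\end{equation}
\end{Def}

To explain the name, let $x$ be a point of $\R^2$. The vectors $z_i(v_i-x)$ add up to zero, so they are the sides of a closed polygonal path. Its signed area is $-\frac12B_x(z,z)$.

Carrying out the sum over $i$ in \eqref{eq:B} and using $[v_j,x,v_j]=0$, we get
\begin{equation}\label{eq:partial}
B_x(z,w)=\sum_{j=1}^n w_j\,[s_j,x,v_j],\qquad\text{where } s_j=z_1v_1+\dots+z_jv_j.
\end{equation}

\begin{lem}[{cf.\ \cite{Tho}}]\label{lem:formal}
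Let $x\in\R^3$ and $z,w\in K(P)$.
\begin{enumerate}
\item We have $B_x(z,w)=B_x(w,z)$.
\item A cyclic relabeling of the vertices does not change $B_x$.
\item If $z$ is supported in $\{1,\dots,m\}$ and $w$ in $\{1\}\cup\{m,\dots,n\}$ for some $m$, then $B_x(z,w)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The difference of the two sides is $\bigl[\sum_iz_iv_i,\,x,\,\sum_jw_jv_j\bigr]=0$.

(ii) The terms of \eqref{eq:B} that involve $v_1$ add up to $[z_1v_1,x,-w_1v_1]=0$. Moving $v_1$ to the end of the list replaces them by terms that add up to $[-z_1v_1,x,w_1v_1]=0$, and leaves all other terms as they are.

(iii) Every summand in \eqref{eq:partial} is zero: $s_1$ is a multiple of $v_1$, we have $w_j=0$ for $1<j<m$, and $s_j=0$ for $j\geq m$.
\end{proof}

Next we evaluate the area form at the points of $P$ and at the residual points.

\begin{lem}\label{lem:positive}
If $x\in P$, then $B_x$ is positive definite.
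\end{lem}

\begin{proof}
The form $B_x$ is a convex combination of $B_{v_1},\dots,B_{v_n}$. By Lemma \ref{lem:formal}(ii) it is therefore enough to treat $x=v_1$. Translations and rotations of $\R^2$ preserve $K(P)$ and the brackets. So we may assume that $v_1$ is the origin of $\R^2$ and that the other vertices lie in the open right half-plane. For $i\geq2$ the vertex $v_i$ is then the point $(r_i,r_it_i)$, with $r_i>0$ and with slopes $t_2<\dots<t_n$. This gives $[v_i,v_1,v_j]=-r_ir_j(t_j-t_i)$.

Let $z\in K(P)$ and put $y_i=r_iz_i$, so that $y_2+\dots+y_n=0$. Writing $t_j-t_i$ as the sum of the gaps $t_{k+1}-t_k$ with $i\leq k<j$, we find
\begin{align*}
B_{v_1}(z,z)&=-\sum_{2\leq i<j\leq n}y_iy_j(t_j-t_i)\\
&=-\sum_{k=2}^{n-1}(t_{k+1}-t_k)(y_2+\dots+y_k)(y_{k+1}+\dots+y_n)\\
&=\sum_{k=2}^{n-1}(t_{k+1}-t_k)(y_2+\dots+y_k)^2\ \geq\ 0.
\end{align*}
Equality forces $z_2=\dots=z_{n-1}=0$. Then $z=0$, because $v_1$ and $v_n$ are linearly independent in $\R^3$.
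\end{proof}

The displayed identity is the classical one showing that the distance on the real line is of negative type.

\begin{lem}\label{lem:residual}
If $p\in\R^3$ represents a residual point, then $B_p$ is degenerate.
\end{lem}

\begin{proof}
By Lemma \ref{lem:formal}(ii) we may assume that the point is $L_2\cap L_m$ with $4\leq m\leq n$. Then
\[
p=av_1+bv_2=cv_{m-1}+dv_m
\]
for real numbers $a,b,c,d$. This equation is a non-zero dependency $z$, with entries $a,b,-c,-d$ in the positions $1,2,m-1,m$. Its partial sums are
\[
s_1=av_1,\qquad s_2=\dots=s_{m-2}=p,\qquad s_{m-1}=p-cv_{m-1},\qquad s_m=\dots=s_n=0.
\]
Each $s_j$ lies in the span of $p$ and $v_j$. By \eqref{eq:partial}, we have $B_p(z,w)=0$ for all $w$.
\end{proof}

If $P'$ is a subpolygon, we view $K(P')$ as a subspace of $K(P)$ by putting zeros at the omitted vertices.

\begin{prop}\label{prop:gram}
Let $P'$ be a subpolygon of $P$ with at least four vertices, possibly $P$ itself. The Gram matrix of $B_x$ in any basis of $K(P')$ is a symmetric determinantal representation of $\alpha_{P'}$.
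\end{prop}

\begin{proof}
By \eqref{eq:B}, the area form of $P$ restricts to that of $P'$, so we may assume $P'=P$. The Gram matrix is symmetric by Lemma \ref{lem:formal}(i). Its determinant is a form of degree $n-3$, which is non-zero by Lemma \ref{lem:positive} and vanishes on $\cR(P)$ by Lemma \ref{lem:residual}. By Definition \ref{def:adj}, it is the adjoint.
\end{proof}

All that is left is to pick a basis.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $1\leq k\leq n-3$ let $z^{(k)}$ be a non-zero dependency among the four vertices $v_1,v_{k+1},v_{k+2},v_{k+3}$. Its four coefficients are non-zero, since any three vertices are linearly independent. In particular, the last non-zero entry of $z^{(k)}$ is in position $k+3$. Hence $z^{(1)},\dots,z^{(k)}$ are linearly independent, and they form a basis of the $k$-dimensional space $K(\conv(v_1,\dots,v_{k+3}))$. Set
\[
M(x)=\bigl(B_x(z^{(k)},z^{(l)})\bigr)_{1\leq k,l\leq n-3}.
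\]
Proposition \ref{prop:gram} shows that $M$ is a symmetric determinantal representation of $\alpha_P$ satisfying (ii), and Lemma \ref{lem:positive} gives (iii). If $l\geq k+2$, then $z^{(k)}$ is supported in $\{1,\dots,k+3\}$ and $z^{(l)}$ in $\{1\}\cup\{k+3,\dots,n\}$. So $M_{kl}=0$ by Lemma \ref{lem:formal}(iii), which proves (i).
\end{proof}

\begin{rem}\label{rem:scaling}
Multiplying $z^{(k)}$ by $\lambda\neq0$ multiplies the leading minors of order at least $k$ by $\lambda^2$ and fixes the others. Suppose that a real adjoint polynomial has been chosen for each polygon $\conv(v_1,\dots,v_{k+3})$, with the sign that makes it positive on that polygon. Rescaling $z^{(1)},z^{(2)},\dots$ in turn makes the leading minors of $M$ exactly equal to the chosen polynomials.
\end{rem}

\section{Explicit Entries and Other Triangulations}\label{sec:further}

The area form also accounts for the finer structure found in \cite{BKP}.

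\begin{rem}\label{rem:entries}
By Proposition \ref{prop:gram}, the diagonal entry $M_{kk}$ is the adjoint of the quadrilateral $\conv(v_1,v_{k+1},v_{k+2},v_{k+3})$. For the entry next to it, only the summand $j=k+2$ in \eqref{eq:partial} survives, and we obtain
\[
M_{k,k+1}=-z^{(k)}_{k+3}\,z^{(k+1)}_{k+2}\,[x,v_{k+2},v_{k+3}].
\]
This is an equation of the edge line $L_{k+3}$. We thus recover the description in \cite[Remark 5.8]{BKP}, where each entry is given up to a scalar that is allowed to vanish. Here the scalars are explicit and non-zero.
\end{rem}

\begin{rem}
The tangency statement \cite[Lemma 5.3]{BKP}, from which the original proof starts, is now a consequence. Take $p$ and $z$ as in the proof of Lemma \ref{lem:residual}, and let $\zeta$ be the coordinate vector of $z$ in our basis. The restriction of $\det M$ to $L_2$ is non-zero and has $n-3$ distinct zeros, so $p$ is a smooth point of the adjoint curve. By Jacobi's formula, the differential of $\det M$ at $p$ is $x\mapsto\operatorname{tr}(N\,M(x))$, where $N$ is the adjugate of $M(p)$. Hence $N\neq0$, so the kernel of $M(p)$ is spanned by $\zeta$ and $N$ is a multiple of $\zeta\zeta^t$. The tangent line at $p$ is therefore $B_x(z,z)=0$. This is the adjoint line of $\conv(v_1,v_2,v_{m-1},v_m)$.
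\end{rem}

The basis used for Theorem \ref{thm:main} comes from the triangulation by the diagonals through $v_1$. Any other triangulation serves as well.

\begin{cor}\label{cor:triang}
Let $T$ be a triangulation of $P$ by diagonals. Then $\alpha_P$ has a symmetric determinantal representation, positive definite on $P$, whose rows and columns are indexed by the diagonals of $T$, and whose $(d,e)$ entry is zero unless $d$ and $e$ are sides of a common triangle of $T$.
\end{cor}

\begin{proof}
For a diagonal $d$ of $T$ let $Q_d$ be the union of the two triangles adjacent to $d$, and let $z^d$ span $K(Q_d)$. Some vertex of $P$ lies in only one triangle, and exactly one of the $z^d$ is non-zero at that vertex. Removing this triangle and using induction, we see that the $n-3$ vectors $z^d$ are linearly independent. By Proposition \ref{prop:gram} and Lemma \ref{lem:positive}, their Gram matrix represents $\alpha_P$ and is positive definite on $P$.

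If $d$ and $e$ are not sides of a common triangle, then $Q_d$ and $Q_e$ share no triangle, so a side of $Q_d$ separates them. After a cyclic relabeling, $Q_d\subseteq\conv(v_1,\dots,v_m)$ and $Q_e\subseteq\conv(v_m,\dots,v_n,v_1)$ for some $m$. Lemma \ref{lem:formal} gives $B_x(z^d,z^e)=0$.
\end{proof}

Finally, we carry out the construction for a polygon whose adjoint curve is singular.

\begin{ex}
Let $P$ be the hexagon with vertices
\[
(0,0),\ (1,0),\ (2,1),\ (2,2),\ (1,2),\ (0,1).
\]
We can take
\[
z^{(1)}=(-1,2,-2,1,0,0),\quad z^{(2)}=(-1,0,2,-3,2,0),\quad z^{(3)}=(-1,0,0,1,-2,2).
\]
Formula \eqref{eq:B} yields
\[
M=2\begin{pmatrix}
2x_0-x_1+x_2 & x_1-2x_0 & 0\\
x_1-2x_0 & 6x_0-x_1-x_2 & x_2-2x_0\\
0 & x_2-2x_0 & 2x_0+x_1-x_2
\end{pmatrix}.
\]
The second leading minor is $4(8x_0^2-4x_0x_1+4x_0x_2-x_2^2)$, the adjoint of the pentagon $\conv(v_1,\dots,v_5)$, and
\[
\det M=32\,x_0\,(2x_0^2+x_0x_1+x_0x_2-x_1^2+x_1x_2-x_2^2).
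\]
So the adjoint curve of $P$ consists of the line at infinity, where the three pairs of opposite edge lines meet, and an ellipse through the other six residual points.
\end{ex}

\begin{thebibliography}{ACDFH24}

\bibitem[ABL17]{ABL} N.~Arkani-Hamed, Y.~Bai, and T.~Lam, \emph{Positive geometries and canonical forms}, J. High Energy Phys. (2017), no.~11, 039.

\bibitem[ACDFH24]{ACDFH} N.~Arkani-Hamed, Q.~Cao, J.~Dong, C.~Figueiredo, and S.~He, \emph{Hidden zeros for particle/string amplitudes and the unity of colored scalars, pions and gluons}, J. High Energy Phys. (2024), no.~10, 231.

\bibitem[BG92]{BG} C.~Bavard and \'E.~Ghys, \emph{Polygones du plan et poly\`edres hyperboliques}, Geom. Dedicata \textbf{43} (1992), 207--224.

\bibitem[Br\"u26]{Bru} C.~Br\"user, \emph{The geometry of polycons and a counterexample to Wachspress' conjecture}, arXiv:2603.18643 (2026).

\bibitem[BKP25]{BKP} C.~Br\"user, M.~Kummer, and D.~Pavlov, \emph{Adjoints of polytopes: determinantal representations and smoothness}, arXiv:2507.01672 (2025).

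\bibitem[HV07]{HV} J.~W.~Helton and V.~Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

\bibitem[KPR+25]{KPR+} K.~Kohn, R.~Piene, K.~Ranestad, F.~Rydell, B.~Shapiro, R.~Sinn, M.-\c{S}.~Sorea, and S.~Telen, \emph{Adjoints and canonical forms of polypols}, Doc. Math. \textbf{30} (2025), 275--346.

\bibitem[KR20]{KR} K.~Kohn and K.~Ranestad, \emph{Projective geometry of Wachspress coordinates}, Found. Comput. Math. \textbf{20} (2020), 1135--1173.

\bibitem[PV13]{PV} D.~Plaumann and C.~Vinzant, \emph{Determinantal representations of hyperbolic plane curves: an elementary approach}, J. Symbolic Comput. \textbf{57} (2013), 48--60.

\bibitem[Tel25]{Tel} S.~Telen, \emph{Toric amplitudes and universal adjoints}, preprint (2025).

\bibitem[Tho06]{Tho} T.~Thomas, \emph{The Maslov index as a quadratic space}, Math. Res. Lett. \textbf{13} (2006), no.~6, 985--999; extended version at arXiv:math/0505561.

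\bibitem[Wac75]{Wac} E.~L.~Wachspress, \emph{A Rational Finite Element Basis}, Academic Press, New York, 1975.

\end{thebibliography}

\end{document}
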